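# Better than Nothing: Outside News, Voluntary Disclosure and Price Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract:** Outside news can crowd out a firm's voluntary disclosure. Can it crowd out so much that prices become less informative? In the Dye model this was known to be impossible for special kinds of news, such as reports from an analyst who learns everything or nothing. We show that it is impossible for any news. For every prior, every news process and every equilibrium, static or dynamic, prices are at least as informative as without news, in the convex order and on average over the manager's horizon. If the manager learns the firm's value with probability $p$, her response offsets at most a share $p$ of the direct value of the news. Improving existing news, by contrast, can multiply the mean squared pricing error by up to $1/(1-p)$. Both bounds are sharp. We characterize the signals for which every improvement helps, and the evidence structures, risk attitudes and disclosure costs under which news never hurts.

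**Keywords:** voluntary disclosure, outside information, crowding out, price efficiency, evidence games

**JEL:** D82, D83, G14, M41

## 1 Introduction

Much of what investors know about a firm comes from sources the firm does not control: analysts, rating agencies, regulators, journalists and data vendors. A standing objection to policies that promote these sources is that managers react to them. A manager who expects flattering news may withhold something she would otherwise have disclosed. The market then gains a noisy report and loses an exact one. Can this exchange leave prices less informative than if the source did not exist? And does a better source always make for better prices?

We answer both questions in the model of Dye (1985), where investors do not know whether the manager has anything to disclose. Frenkel, Guttman and Kremer (2020) show that analyst coverage improves price efficiency in this model when the analyst's report is either perfect or absent. For general noisy news that the manager must anticipate, the question has to our knowledge remained open. The obstacle is that her payoff from silence depends on her evidence through the news she expects. Equilibria need not have a threshold form, and with several dates she faces a stopping problem whose rewards are themselves equilibrium objects.

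Our main result is that outside news never lowers price efficiency. The news may be arbitrarily correlated with the firm's value, with the manager's evidence and with whether she has any. It may be public or private, and it may arrive gradually. The proof does not solve for an equilibrium. It uses only that prices are unbiased and that a manager with evidence can refuse to be underpriced. It also gives a lower bound on the gain that can be computed from primitives.

The answer to the second question is no. An arbitrarily small improvement in a noisy signal can make the market's information worse for every decision problem. We find the largest possible damage and identify all finite signals that are immune to it. Apart from public partitions and two-state cases, these are exactly the all-or-nothing signals.

Finally, we determine how far the main result extends. It holds for a finite evidence structure if and only if no type with something to hide can be imitated. It holds for a utility function if and only if that function is concave. It can fail under any nonzero cost of disclosure or concealment. With several senders, it implies that two are always at least as informative as one, although a third can do harm.

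## 2 Related Literature

The closest paper is Frenkel, Guttman and Kremer (2020). We remove the restriction to all-or-nothing reports, obtain a convex-order ranking, and allow the dynamics of Acharya, DeMarzo and Kremer (2011) in discrete time. We also show that monotonicity in the quality of news does not survive noise. Frenkel, Guttman and Kremer (2023), which we know only from secondary descriptions, studies mixed equilibria when the market is imperfectly informed. Banerjee, Marinovic and Smith (2024) study disclosure to informed traders, and Quigley and Walther (2024) design outside information that displaces disclosure.

Hart, Kremer and Perry (2017) show that truth-leaning equilibria of evidence games attain the receiver's commitment optimum. Lichtig and Weksler (2023) compare such games as the sender becomes better informed. The commitment theorem handles static news that the manager sees before she acts, because it applies after each realization. It does not cover news that she has yet to see, since different types then value the same message differently.

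Kartik, Lee and Suen (2026) study several senders with a binary state and conditionally independent evidence. There, without message costs, other senders do not affect a sender's strategy, so nothing is crowded out. They also show that another sender can hurt under a disclosure cost and helps under a concealment cost. We allow arbitrary states and correlation.

We borrow two ideas. The step from inequalities on upper level sets to a ranking for all convex functions parallels the duality theory of isotonic regression (Barlow and Brunk 1972). The counterexample in Section 6.1 uses countersignaling, as in Feltovich, Harbaugh and To (2002) and Harbaugh and To (2020). In our example countersignaling occurs in every equilibrium and causes an unbounded relative loss.

## 3 Model and Benchmark

**Players and payoffs.** A firm has value $v$, with $\mathbb E[v^2]<\infty$. At each date $k=1,\dots,n$, a risk-neutral market sets a price $P_k$ equal to its expectation of $v$. The manager ("she") maximizes $\sum_k\lambda_k\mathbb E[P_k]$, where the weights $\lambda_k$ are positive and sum to one. The model is *static* if $n=1$.

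**Information structure.** There are two sources of information.

1. *Evidence.* The manager obtains evidence $e$ at a random date $\tau\in\{1,\dots,n,\infty\}$, where $\Pr(\tau=\infty)>0$. The evidence records everything she privately knows, including $\tau$, and $e=\varnothing$ if $\tau=\infty$. She can disclose it in full and at no cost at any date from $\tau$ on. She cannot prove that she has none. Write $x=\mathbb E[v\mid e]$.

2. *Outside news.* The market's outside information is an increasing sequence of $\sigma$-fields $\mathcal G_k$. The part that the manager has seen when she acts is an increasing sequence $\mathcal H_k\subseteq\mathcal G_k$.

The joint distribution of value, evidence and news is arbitrary. In the *standard case*, the evidence reveals $v$, and $\tau$ is independent of the value and the news taken together. We then write $p=\Pr(\tau\le n)\in(0,1)$.

**Timeline and equilibrium.** Within a date, evidence may arrive, the manager acts, and the market sets the price. She can randomize using a variable $U$ that is independent of everything else. A strategy is a disclosure date $D\ge\tau$, possibly infinite, such that $\{D\le k\}$ is determined by $e$, $U$ and $\mathcal H_k$. Prices are
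$$P_k=V_k\mathbf 1_{\{D\le k\}}+N_k\mathbf 1_{\{D>k\}},\qquad V_k=\mathbb E[v\mid e,\mathcal G_k],$$
where the nondisclosure price $N_k$ is $\mathcal G_k$-measurable. In an *equilibrium*, Bayes' rule holds,
$$\mathbb E\big[(v-N_k)\mathbf 1_{\{D>k\}}\mid\mathcal G_k\big]=0,\tag{1}$$
and no strategy with a well-defined expected payoff does better than $D$ against $(N_k)$. Only ex ante optimality is required, so perfect Bayesian equilibria are included.

In finite static games an equilibrium exists by the usual argument: give every feasible message a small minimum probability, apply Kakutani's theorem, and take limits. In general, our results apply to whichever equilibria exist.

**Price efficiency.** Prices $P$ are *at least as informative* as prices $P'$ if
$$\sum_k\lambda_k\mathbb E[\varphi(P_k)]\ \ge\ \sum_k\lambda_k\mathbb E[\varphi(P'_k)]\quad\text{for every convex }\varphi.$$
A decision maker whose payoff from each action is affine in $v$, and who weights dates by $\lambda$, then weakly prefers $P$. In particular, $P$ has a weakly smaller *pricing error*
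$$L(P)=\sum_k\lambda_k\mathbb E[(v-P_k)^2].$$

**Benchmark.** Without news, the outcome is familiar. Let $c_k$ be the unique root of
$$F_k(c)=\mathbb E\big[(x-c)\mathbf 1_{\{\tau>k\}}\big]-\mathbb E\big[(c-x)^+\mathbf 1_{\{\tau\le k\}}\big].$$

**Lemma 0 (Dye 1985; Jung and Kwon 1988; Acharya, DeMarzo and Kremer 2011).** *We have $c_1\ge\dots\ge c_n$. Without news an equilibrium exists, and in every equilibrium the prices are almost surely*
$$B_k=\begin{cases}\max\{x,c_k\}&\text{if }\tau\le k,\\ c_k&\text{if }\tau>k.\end{cases}$$

## 4 The Value of Outside News

We begin with two properties shared by all equilibria.

**Lemma 1.** *In every equilibrium, $\mathbb E[v\mid P_k,\mathcal G_k]=P_k$ for all $k$.*

**Lemma 2.** *In every equilibrium, for every date $j$ and every event $C$ determined by $e$,*
$$\sum_{k\ge j}\lambda_k\,\mathbb E\big[(P_k-v)\mathbf 1_{C\cap\{\tau\le k\}}\big]\ \ge\ 0.$$

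Lemma 2 says that no group of evidence holders is underpriced on average over the rest of the horizon. If it were, its members would disclose.

**Proposition 1 (Outside news never hurts).** *For every news process and every equilibrium, the prices $P$ are at least as informative as the benchmark prices $B$.*

Consider an investor who gains $v-z$ from acting. Without news, the investor selects either all firms or the firms whose evidence is better than $z$. With news, some members of that group fall silent and can no longer be identified. By Lemma 2, however, their prices are on average at least their values. By Lemma 1, acting whenever the price exceeds $z$ earns $\mathbb E(P_k-z)^+$. The part of this expectation that comes from the old group already covers the old payoff.

The averaging over dates is needed. Let $v$ be uniform on $\{-1,0,1\}$, with two equally weighted dates. Independently of $v$, the manager learns it at date 1 with probability $1/2$ and otherwise never does. News at date 2 reveals whether $v\ge0$.

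In the benchmark, $c_1=c_2=-1/4$ and the error is $11/24$ at each date. With news, it is an equilibrium to disclose $v=1$ at once and to withhold the other values. The nondisclosure price is $-1/5$ at date 1, and either $1/3$ or $-1$ at date 2. The error rises to $7/15$ at date 1 and falls to $1/9$ at date 2.

Next we bound the size of the gain. Define the *direct value* $\Delta$ of the news as the fall in the pricing error that would occur if the market used the news while the manager kept her benchmark strategy.

**Proposition 2 (Limits of crowding out).** *In every equilibrium,*
$$L(B)-L(P)\ \ge\ \sum_k\lambda_k\mathbb E\big[(P_k-B_k)^2\big]\ \ge\ \sum_k\lambda_k\mathbb E\Big[\big(\mathbb E[v-B_k\mid\mathcal G_k]\big)^2\Big].\tag{2}$$
*In the standard case, $L(B)-L(P)\ge(1-p)\Delta$. For every $p$, the constant $1-p$ is the best possible, even in the static model.*

Thus news that changes prices at all strictly lowers the pricing error. The last term in (2) is the part of the benchmark error that the news predicts, and it does not depend on the equilibrium.

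## 5 Improving Existing News

We now compare two sources of news. From here on the model is static, and the manager acts without seeing the news.

### 5.1 All-or-Nothing News

Suppose that the existing news reveals $v$ on an event $R$, in which case the price is $v$ whatever the manager does. Off $R$ the news takes a single null value. Assume that $\Pr(\{\tau=\infty\}\cap R^c)>0$.

**Corollary 1.** *After any further signal is added to all-or-nothing news, every equilibrium price is at least as informative as the original one.*

Greater analyst coverage is the special case in which the further signal is also all-or-nothing.

### 5.2 Noisy News

A signal $g$ *improves* a signal $f$ if $f$ is a garbling of $g$ (Blackwell 1953). Let $L_f$ and $L_g$ denote equilibrium pricing errors.

**Proposition 3 (Better news can hurt).** *Consider the standard case.*

*(i) If $g$ improves $f$, then $L_g\le L_f/(1-p)$ for any pair of equilibria.*

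*(ii) For every $K<1/(1-p)$ there is an example with three values in which $g$ improves $f$, both equilibria are unique, and $L_g>KL_f$. In it, everything the market observes under $g$ is a garbling of what it observes under $f$.*

In the example, a rare middling firm is mistaken for a bad firm slightly more often than for a good one, so its manager discloses. The better signal corrects a few of the unfavorable mistakes. Silence becomes attractive, and nearly all the mistakes that her disclosure used to prevent now occur.

### 5.3 Signals That Are Safe to Improve

Fix a finite state space $\Omega$ and a signal $f(s\mid\omega)$ with finitely many realizations. An *environment* consists of a full-support prior, a value $v(\omega)$ for each state, and a probability $p\in(0,1)$. With probability $p$, independently of the state and the signal, the manager has evidence of $\omega$.

Call $f$ *safe* if, in every environment and for every improvement $g$, every equilibrium price under $g$ is at least as informative as every equilibrium price under $f$. Call a realization *inconclusive* if it is possible in two or more states.

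**Proposition 4 (Safe signals).** *A signal $f$ is safe if and only if $\Omega$ can be partitioned into blocks such that*

*(a) each realization is possible in only one block, and*

*(b) within each block of three or more states, all inconclusive realizations have proportional likelihood vectors.*

*If there is no such partition, then for some environment and some improvement $g$, every pair of equilibria has $L_g>L_f$.*

Realizations with proportional likelihoods carry the same information, so (b) says that the signal is all-or-nothing within the block. In particular, with three or more states, no informative signal with full support is safe.

## 6 Extensions

### 6.1 Evidence Structure

Following Hart, Kremer and Perry (2017), let $T$ be a finite set of types with a reflexive and transitive relation $\preceq$. Type $t$ can send any message $m\preceq t$. The value, the type and the signal $s$ have a finitely supported joint distribution in which every type has positive probability. The manager observes only $t$.

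The price $P(m,s)$ obeys Bayes' rule on the equilibrium path. Off the path, it is a weighted average of $\mathbb E[v\mid t,s]$ over the types that can send $m$ and are compatible with $s$.

Write $m\prec t$ if $m\preceq t$ but not $t\preceq m$. Call the structure *exclusive* if, whenever $m\prec t$ for some $m$, no type other than $t$ can send $t$. A partial order is exclusive exactly when it has no chain of three types. Dye evidence is exclusive. Two pieces of evidence that can be obtained and disclosed separately are not.

**Proposition 5 (Evidence structures).**

*(i) If the structure is exclusive, every equilibrium price with a signal is at least as informative as every equilibrium price without it.*

*(ii) If it is not, then for every $K$ there is a distribution under which every equilibrium with the signal has more than $K$ times the error of every equilibrium without it. The signal can be binary, depend only on $v$, and have monotone likelihood ratios.*

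When a good firm's evidence can be copied, disclosure no longer guarantees a fair price. Its manager may then accept being underpriced and rely on the news.

### 6.2 Several Senders

Let finitely many senders decide simultaneously whether to disclose evidence of the kind described in Section 3. Each is known to maximize, or known to minimize, the expected price. Their evidence may be arbitrarily correlated. An unexpected disclosure is taken to prove its content and nothing more.

**Corollary 2.** *Every equilibrium price is at least as informative as the price obtained from any one sender alone. However, adding a third sender to two can raise the pricing error, even when both equilibria are unique.*

### 6.3 Risk Attitudes and Disclosure Costs

Return to one manager. Let $v$ be bounded and let her evidence reveal it. Whether she has evidence may depend on $v$.

**Proposition 6 (Preferences and costs).**

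*(i) Let the manager maximize $\mathbb E[u(P)]$, where $u:\mathbb R\to\mathbb R$ is continuous and strictly increasing. The conclusion of Proposition 1 holds for all distributions if and only if $u$ is concave.*

*(ii) Let a risk-neutral manager bear a private net cost $\kappa\ne0$ when she discloses. Then there is an example, with unique equilibria, in which news strictly raises the pricing error.*

Part (ii) includes concealment costs, $\kappa<0$. The benefit of outside information that Kartik, Lee and Suen (2026) find under such costs therefore depends on their information structure.

## 7 Empirical Implications

First, a fall in management guidance after a new information source appears does not show that prices have become less efficient. If information already known to both sides is treated as part of the prior, and the new source is the only other news, the model predicts the opposite. Efficiency should be measured over the manager's whole horizon, since it can fall before a release.

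Second, the bound (2) can be estimated without a model of the manager's response. Suppose a data source can be reconstructed for a period in which the market lacked it. The variance of past pricing errors that it explains is a lower bound on the gain from making it available.

Third, introducing a source and upgrading a noisy one can have opposite effects. Adverse effects from a new source point to features outside the basic model, such as partial disclosure, convex compensation or message costs.

## 8 Conclusion

In the Dye model, the price without outside news is the least informative equilibrium price that any news process can produce. Crowding out can offset at most a share $p$ of the direct value of news in the standard case. Yet efficiency is not monotone in the quality of news, except from essentially all-or-nothing starting points. Our positive results concern information about the firm's expected value. They do not rank outcomes for decisions that depend on other features of the posterior.

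## A Proofs

In the examples, probabilities are given as unnormalized weights, and errors are computed with those weights. Adding weight $w$ at value $y$ to a pool with weight $W$ and mean $\mu$ raises the pool's squared error by
$$\frac{Ww}{W+w}(y-\mu)^2.\tag{3}$$

We also use a standard criterion. For integrable $X$ and $Y$ with equal means, $\mathbb E\varphi(X)\ge\mathbb E\varphi(Y)$ for all convex $\varphi$ if and only if $\mathbb E(X-z)^+\ge\mathbb E(Y-z)^+$ for all $z$ (Shaked and Shanthikumar 2007, Section 3.A).

**Proof of Lemma 0:** Since $\Pr(\tau>k)>0$, the function $F_k$ is continuous and strictly decreasing from $+\infty$ to $-\infty$. Moreover,
$$F_{k+1}(c)-F_k(c)=-\mathbb E\big[(x-c)^+\mathbf 1_{\{\tau=k+1\}}\big]\le0,$$
so $c_{k+1}\le c_k$.

Without news, $V_k=x$ and each $N_k$ is a constant. If $(N_k)$ is nonincreasing, disclosing at the first $k\ge\tau$ with $x>N_k$ yields $\max\{x,N_k\}$ at every date $k\ge\tau$. This is the highest feasible price at each such date, so every optimal strategy attains it almost surely. For this strategy, (1) reads $F_k(N_k)=0$. Hence $N_k=c_k$ gives an equilibrium.

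Now take any equilibrium. Almost surely $x\ge N_k$ on $\{D=k\}$, since otherwise waiting one date (or forever, if $k=n$) would be profitable. For $k\ge2$, (1) gives
$$(N_{k-1}-N_k)\Pr(D>k-1)=\mathbb E\big[(x-N_k)\mathbf 1_{\{D=k\}}\big]\ge0.$$
So $(N_k)$ is nonincreasing, and $P_k=\max\{x,N_k\}$ on $\{\tau\le k\}$. Then $\mathbb E[v-P_k]=0$ gives $F_k(N_k)=0$. ∎

**Proof of Lemma 1:** Let $h$ be bounded and measurable, and let $Y$ be bounded and $\mathcal G_k$-measurable. Then
$$\mathbb E[(v-P_k)h(P_k)Y]=\mathbb E\big[(v-V_k)h(V_k)Y\mathbf 1_{\{D\le k\}}\big]+\mathbb E\big[(v-N_k)h(N_k)Y\mathbf 1_{\{D>k\}}\big].$$
The first term is zero because $V_k=\mathbb E[v\mid e,U,\mathcal G_k]$. The second is zero by (1). ∎

**Proof of Lemma 2:** Let $D'=\min\{D,\max\{j,\tau\}\}$ on $C$, and let $D'=D$ elsewhere. This is a strategy. At each date $k\ge j$ it yields $V_k$ on $C\cap\{\tau\le k\}$. In all other cases it yields $P_k$. Its expected payoff is therefore finite, and optimality of $D$ gives
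$$\sum_{k\ge j}\lambda_k\,\mathbb E\big[(P_k-V_k)\mathbf 1_{C\cap\{\tau\le k\}}\big]\ge0.$$
Each event $C\cap\{\tau\le k\}$ is determined by $e$, so $V_k$ can be replaced by $v$. ∎

**Proof of Proposition 1:** Fix $z$. If $c_k>z$, the event $\{B_k>z\}$ is certain, and $\mathbb E[P_k-v]=0$. The remaining dates, if there are any, form a set $\{j,\dots,n\}$. At those dates, $\{B_k>z\}=\{x>z\}\cap\{\tau\le k\}$. Lemma 2 with $C=\{x>z\}$ therefore gives
$$\sum_k\lambda_k\mathbb E\big[(P_k-v)\mathbf 1_{\{B_k>z\}}\big]\ge0.\tag{4}$$
Using (4) and then $\mathbb E[v\mid B_k]=B_k$,
$$
\begin{aligned}
\sum_k\lambda_k\mathbb E(P_k-z)^+&\ge\sum_k\lambda_k\mathbb E\big[(P_k-z)\mathbf 1_{\{B_k>z\}}\big]\\
&\ge\sum_k\lambda_k\mathbb E\big[(v-z)\mathbf 1_{\{B_k>z\}}\big]=\sum_k\lambda_k\mathbb E(B_k-z)^+.
\end{aligned}\tag{5}
$$
All prices have mean $\mathbb E[v]$. Apply the criterion above to the prices at an independent random date drawn from $\lambda$. ∎

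**Proof of Proposition 2:** We have $B_k-c_n=\int_{c_n}^\infty\mathbf 1_{\{B_k>z\}}\,dz$, and $v$, $P_k$ and $B_k$ are square integrable. Integrating (4) and using $\mathbb E[P_k-v]=0$ gives $\sum_k\lambda_k\mathbb E[(P_k-v)B_k]\ge0$. By Lemma 1, $\mathbb E[(v-P_k)P_k]=0$, so
$$\mathbb E(v-B_k)^2=\mathbb E(v-P_k)^2+\mathbb E(P_k-B_k)^2+2\,\mathbb E[(P_k-v)B_k].$$
Summing with weights $\lambda_k$ gives the first inequality in (2). Lemma 1 also gives $\mathbb E[P_k-B_k\mid\mathcal G_k]=\mathbb E[v-B_k\mid\mathcal G_k]$. Call this variable $Y_k$. Jensen's inequality gives the second inequality.

In the standard case, let $\pi_k\ge1-p$ be the probability, given $\mathcal G_k$, that the benchmark strategy is silent through date $k$. Under that strategy, the news moves the nondisclosure price from $c_k$ to $c_k+Y_k/\pi_k$. Hence
$$\Delta=\sum_k\lambda_k\mathbb E[Y_k^2/\pi_k]\le\frac1{1-p}\sum_k\lambda_k\mathbb E[Y_k^2]\le\frac{L(B)-L(P)}{1-p}.$$

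For sharpness, take $n=1$ and $\varepsilon,\eta\in(0,1)$. Give the values $-\varepsilon^2,\ \eta,\ 1$ the weights $(1-p)/\varepsilon,\ 1,\ \varepsilon$. Then $c_1=\eta/(1+\varepsilon+1/\varepsilon)$, so the benchmark discloses $\eta$ and $1$.

Let the news reveal the sign of $v$. After positive news the nondisclosure price lies strictly between $\eta$ and $1$, so $\eta$ is withheld and $1$ is disclosed. As $\eta\to0$, the benchmark, fixed-strategy and equilibrium errors, each divided by $(1-p)\varepsilon$, tend to
$$1+\varepsilon^2,\qquad\frac1{1+\varepsilon},\qquad\frac1{1+(1-p)\varepsilon}.$$
Letting $\varepsilon\to0$ next gives $(L(B)-L(P))/\Delta\to1-p$. ∎

**Proof of Corollary 1:** The manager's payoff is $\mathbb E[v\mathbf 1_R]+\Pr(R^c)\,\mathbb E[P\mid R^c]$. The market observes whether $R$ occurs, so conditioning on $R^c$ preserves the pricing rules. Every equilibrium thus induces an equilibrium under the law $\Pr(\cdot\mid R^c)$. Under that law the original news is trivial, so Proposition 1 applies. On $R$ the two prices coincide. ∎

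**Proof of Proposition 3:** (i) Let $\ell_f$ and $\ell_g$ be the least mean squared errors attainable from each signal alone. By Lemma 1 and garbling, $L_g\le\ell_g\le\ell_f$. On the independent event that the manager has no evidence, the price is a function of the signal. Hence $L_f\ge(1-p)\ell_f$.

(ii) Give the values $-1,0,1$ the weights $1,\delta,1$. Both signals equal $-$ when $v=-1$ and $+$ when $v=1$. When $v=0$ their distributions are as follows, where $0<\eta<1/6$.

| | $-$ | $0$ | $+$ |
|---|---|---|---|
| $f$ | $1/2+\eta$ | $0$ | $1/2-\eta$ |
| $g$ | $1/2-3\eta$ | $4\eta$ | $1/2-\eta$ |

Relabeling $0$ as $-$ turns $g$ into $f$.

Under any strategy, $N(+)<1$ and $N(-)>-1$. So $1$ is disclosed and $-1$ is withheld. As $\delta\to0$, we have $N(\pm)\to\pm1$ uniformly over strategies. The payoff from withholding $0$ thus tends to $-2\eta$ under $f$ and to $2\eta$ under $g$. For small $\delta$ the equilibria are unique, with $0$ disclosed under $f$ and withheld under $g$. By (3),
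$$L_f=(1-p)\delta+O(\delta^2),\qquad L_g=(1-4\eta)\delta+O(\delta^2).$$
Taking $\eta$ small and then $\delta$ small gives $L_g>KL_f$.

Also choose $\eta$ so that $1/2-3\eta\ge(1-p)(1/2+\eta)$. Given $v=0$, both "silence and $+$" and "silence and $-$" are then at least as likely under $g$ as under $f$. Given $v=\pm1$, the observations have the same law under both signals. So the observations under $g$ can be generated from those under $f$ by randomly relabeling the disclosures of $0$. ∎

**Proof of Proposition 4:** Suppose the partition exists. Append to each realization of $g$ its garbling into $f$, which changes no equilibrium price. Under either signal, the block is known to the market and to an informed manager. It therefore suffices to compare prices block by block. Blocks with a single value, or with no inconclusive realization of $f$, are priced correctly under both signals.

Take a block with two states and distinct values. If a signal has an inconclusive realization there, the manager strictly prefers to disclose the higher value and withhold the lower. If it has none, the price is $v$ under every strategy, including that one. So both prices arise from the same strategy, and Jensen's inequality ranks them.

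In a larger block, inconclusive realizations have equal nondisclosure prices under $f$ for every strategy, so they can be merged. The signal is then all-or-nothing, and Corollary 1 applies.

If no partition exists, Lemmas B.1 and B.2 give the last claim, so $f$ is not safe. ∎

**Proof of Proposition 5:** (i) Fix an equilibrium without the signal, and let $r(t)$ be the price that type $t$ obtains. By transitivity, $r$ is nondecreasing in $\preceq$. By Bayes' rule, $\mathbb E[v\mid r(t)]=r(t)$.

Fix $z$, let $A=\{t:r(t)>z\}$, and take an equilibrium with the signal. Only types in $A$ can send messages in $A$, and $\mathbb E[(P-v)\mathbf 1_{\{m\in A\}}]=0$. Suppose a type $t\in A$ sends $m\notin A$ with positive probability. Then $m\prec t$, so only $t$ can send $t$, and doing so yields $\mathbb E[v\mid t]$. Optimality gives $\mathbb E[P-v\mid t,m]\ge0$.

Adding up, $\mathbb E[(P-v)\mathbf 1_{\{r(t)>z\}}]\ge0$. This is (4) with $r(t)$ in place of $B_1$, and (5) completes the argument.

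Part (ii) is Lemma B.3. ∎

**Proof of Corollary 2:** Fix a sender and the others' strategies. Their messages are outside news for her, so Proposition 1 applies. If she minimizes the price, replace $v$ by $-v$.

For the second claim, give $-1,0,1$ the weights $1,\delta,1$, and set $\eta=1/16$. All senders maximize the price, and each may hold a single certificate.

- Sender 2 holds one surely when $v=1$, and with probability $1/2-\eta$ when $v=0$.
- Sender 3 holds one with probability $4\eta$ when $v=0$, but never together with sender 2.
- Sender 1 holds one with probability $1/2$ when $v=0$, independently of the others.

There is no other evidence. If sender 1 discloses, the price is $0$ whatever the others do. If she is silent, sender 2 obtains a positive price by disclosing and at most $0$ by withholding. So sender 2 discloses. Complete silence then has a negative price, so sender 3 also discloses when present.

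Sender 1 therefore faces the signal $f$ of Proposition 3 without sender 3, and the signal $g$ with sender 3. As in that proof, for small $\delta$ she discloses under $f$ and withholds under $g$. The error rises from $\delta/2+O(\delta^2)$ to $3\delta/4+O(\delta^2)$. ∎

**Proof of Proposition 6:** (i) The benchmark does not depend on $u$. If $u$ is concave, then whenever the manager has evidence,
$$u(\mathbb E[P\mid e])\ge\mathbb E[u(P)\mid e]\ge u(v).$$
This gives Lemma 2, and the proof of Proposition 1 is unchanged.

If $u$ is not concave, there are $a<y<b$ and $\alpha\in(0,1)$ such that
$$\alpha u(b)+(1-\alpha)u(a)>u(y),\qquad \alpha b+(1-\alpha)a<y.$$
(Take a violation of concavity and lower $\alpha$ slightly.) Choose $z\in(a,y)$ close to $a$ and a small $\varepsilon>0$ with $(\alpha+\varepsilon)(b-z)<y-z$. Define $h>b$ by $\alpha y+\varepsilon h=(\alpha+\varepsilon)b$.

Give $a,y,h$ the weights $M,1,\varepsilon$, and let the manager have evidence exactly when $v=y$. Let a binary signal equal $+$ with probabilities $0,\alpha,1$ at these values. Under any strategy $N(+)\ge b$ and $N(-)\ge a$, so she withholds and $N(+)=b$. For large $M$, both $N(-)$ and $c_1$ are below $z$. In weighted terms,
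$$\mathbb E(P-z)^+=(\alpha+\varepsilon)(b-z)<y-z=\mathbb E(B-z)^+.$$

(ii) Give the values $-1$ and $1$ weight one each and no evidence. Give the value $\kappa+\eta$ weight $\delta=\eta^{3/2}$ and evidence for sure. A binary signal equals $+$ with probabilities $1/2-\eta$, $1/2+\eta$ and $1$ at these three values.

Disclosure pays $\eta$ net of its cost. As $\eta\downarrow0$, silence pays $O(\delta)$ without news and $2\eta+O(\delta)$ with news, uniformly over strategies. For small $\eta$, the manager therefore discloses without news and withholds with news. The error without news is $2$. By (3), the error with news is
$$2-8\eta^2+\frac{\delta}{1+\delta}(\kappa-\eta)^2,$$
which exceeds $2$ for small $\eta$. ∎

## B Technical Appendix

### B.1 Unsafe Signals

**Lemma B.1.** *Suppose $f$ has no partition as in Proposition 4. Then there are a state $\omega_0$ and two realizations $s_1,s_2$, both possible at $\omega_0$, whose likelihood vectors restricted to $\Omega'=\Omega\setminus\{\omega_0\}$ are linearly independent.*

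*Proof.* Suppose not. If two inconclusive realizations are possible at a common state, their likelihoods on the other states are nonzero and proportional, so they have the same support. The supports of inconclusive realizations are therefore equal or disjoint. Take these supports, and the remaining single states, as blocks. Then (a) holds.

In a block of three or more states, the likelihood ratio of two inconclusive realizations is constant once any one state is removed. It is therefore constant on the block, and (b) holds. This is a contradiction. ∎

**Lemma B.2.** *Given such $\omega_0$, $s_1$ and $s_2$, there are an environment and an improvement $g$ for which every pair of equilibria has $L_g>L_f$.*

*Proof.* Give each state in $\Omega'$ weight one, and give $\omega_0$ a weight $\delta$ that will be chosen last.

*Step 1: values on $\Omega'$ and the probability $p$.* Let $S'$ be the set of realizations possible in some state of $\Omega'$. For silence probabilities $w\in(0,1]^{\Omega'}$, $s\in S'$ and $\omega\in\Omega'$, define
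$$N_w(s)=\frac{\sum_{\omega'\in\Omega'}w(\omega')f(s\mid\omega')v(\omega')}{\sum_{\omega'\in\Omega'}w(\omega')f(s\mid\omega')},\qquad \Gamma_w(\omega)=v(\omega)-\sum_{s\in S'}f(s\mid\omega)N_w(s).$$
Thus $\Gamma_w(\omega)$ is the gain from disclosing $\omega$ when $\omega_0$ is absent. Call $\omega\in\Omega'$ *linked* if it shares a realization with another state of $\Omega'$.

At $w\equiv1$, the gain of each linked state is a nonzero linear function of the values on $\Omega'$, since it is positive at the indicator of that state. The difference $N_w(s_1)-N_w(s_2)$ is also a nonzero linear function, by linear independence. Choose values at which none of these finitely many functions vanishes. Then choose $p>0$ so small that they all keep their strict signs on $[1-p,1]^{\Omega'}$.

For linked states, let $w^*=1-p$ if the gain is positive and $w^*=1$ otherwise. The resulting prices $N^*=N_{w^*}$, and the resulting error $L^*$ on $\Omega'$, do not depend on the silence probabilities of unlinked states.

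*Step 2: the value of $\omega_0$ and the signal $g$.* Define
$$\beta=\sum_{s\in S'}f(s\mid\omega_0),\qquad y=\frac1\beta\sum_{s\in S'}f(s\mid\omega_0)N^*(s).$$
Since $N^*(s_1)\ne N^*(s_2)$, some $s_0\in S'$ that is possible at $\omega_0$ has $d=y-N^*(s_0)>0$. For $\eta>0$, set
$$v(\omega_0)=y+\eta,\qquad\zeta=\frac{2\beta\eta}{d},\qquad J=\sum_{s\in S'}f(s\mid\omega_0)\big(y+\eta-N^*(s)\big)^2.$$
We have $J\ge f(s_0\mid\omega_0)(d+\eta)^2$. Fix $\eta$ so small that $\zeta<p\,f(s_0\mid\omega_0)$. Then
$$\zeta(d+\eta)^2<pJ.\tag{6}$$
Obtain $g$ from $f$ by moving probability $\zeta$, in state $\omega_0$ only, from $s_0$ to a new realization. Then $g$ improves $f$.

*Step 3: equilibria.* As $\delta\to0$, the nondisclosure prices on $S'$ converge to $N_w$ under both signals, uniformly over strategies. For small $\delta$, linked states therefore follow $w^*$ in every equilibrium.

Realizations outside $S'$ reveal $\omega_0$. The gain from disclosing $\omega_0$ thus tends to $\beta\eta>0$ under $f$, and to $\beta\eta-\zeta(d+\eta)<0$ under $g$. So for small $\delta$, the state $\omega_0$ is disclosed under $f$ and withheld under $g$. By (3), uniformly over equilibria,
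$$L_f=L^*+\delta(1-p)J+O(\delta^2),\qquad L_g=L^*+\delta\big(J-\zeta(d+\eta)^2\big)+O(\delta^2).$$
By (6), $L_g>L_f$ for small $\delta$. ∎

### B.2 Evidence That Can Be Imitated

**Lemma B.3.** *Suppose the evidence structure is not exclusive, and let $0<\eta\le1/8$. There is a distribution, with a signal as in Proposition 5(ii), under which the weighted error is at most $5\eta^2$ in every equilibrium without the signal and at least $9\eta/16$ in every equilibrium with it.*

*Proof.* Take a type $b$ that has a strictly lower message, and a type $b'\ne b$ with $b\preceq b'$. Let $Z$ be a minimal equivalence class strictly below $b$. Types in $Z$ can send exactly the messages in $Z$, and neither $b$ nor $b'$ is in $Z$. Put $y=1-2\eta$ and $M=36|T|$, and assign weights as follows.

- Each type in $Z$ has weight $M$ on $v=0$ and weight $\eta^2/|Z|$ on $v=1$.
- Type $b$ has weight $1$ and value $1$.
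- Every other type, including $b'$, has weight $9$ and value $y$.

The signal is $+$ with probabilities $0,\ 1/4,\ 1-\eta$ at the values $0,\ y,\ 1$, and is $-$ otherwise. All prices lie in $[0,1]$, and prices after messages outside $Z$ are at least $y\ge3/4$.

*Step 1: messages in $Z$.* By Bayes' rule, the weighted payoffs of all types sum to the total weighted value, which is at most $9|T|$. A type in $Z$ can obtain a weighted payoff of at least $M\,P(m,-)$ from any $m\in Z$. Hence $P(m,-)\le1/4$ for all $m\in Z$. In the same way, without the signal every message in $Z$ has a price of at most $1/4$.

*Step 2: without the signal.* By Step 1, exactly the types in $Z$ send messages in $Z$. The price predicts $v$ at least as well as the rule that guesses $0$ after those messages and $y$ after the rest. That rule has error $\eta^2+(1-y)^2=5\eta^2$.

*Step 3: with the signal.* A type of value $y$ obtains at most $1/2$ from a message in $Z$ and at least $y$ from its own message. So it never sends a message in $Z$. It follows that $P(m,+)=1$ for any $m$ used by a type in $Z$. Type $b$ can therefore secure $1-\eta=y+\eta$.

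Suppose that $b$ sends some $m\notin Z$ with positive probability. Then
$$(1-\eta)\big(P(m,+)-y\big)+\eta\big(P(m,-)-y\big)\ge\eta,$$
and both brackets are nonnegative. Type $b'$ can also send $m$, and each realization is at least one quarter as likely for $b'$ as for $b$. So $b'$ earns at least $y+\eta/4$ in equilibrium, and it uses only messages outside $Z$.

The weighted sum of $P-y$ over messages outside $Z$ is then at least $9\eta/4$. By Bayes' rule it equals the corresponding sum of $v-y$, which is at most $1-y=2\eta$. This is a contradiction.

Hence $b$ sends only messages in $Z$. With probability $\eta$ its price is at most $1/4$, so the error is at least $9\eta/16$. ∎

## References

Acharya, V., DeMarzo, P., Kremer, I. 2011. Endogenous information flows and the clustering of announcements. *American Economic Review* 101, 2955–2979.

Banerjee, S., Marinovic, I., Smith, K. 2024. Disclosing to informed traders. *Journal of Finance* 79, 1513–1578.

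Barlow, R., Brunk, H. 1972. The isotonic regression problem and its dual. *Journal of the American Statistical Association* 67, 140–147.

Blackwell, D. 1953. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 265–272.

Dye, R. 1985. Disclosure of nonproprietary information. *Journal of Accounting Research* 23, 123–145.

Feltovich, N., Harbaugh, R., To, T. 2002. Too cool for school? Signalling and countersignalling. *RAND Journal of Economics* 33, 630–649.

Frenkel, S., Guttman, I., Kremer, I. 2020. The effect of exogenous information on voluntary disclosure and market quality. *Journal of Financial Economics* 138, 176–192.

Frenkel, S., Guttman, I., Kremer, I. 2023. Disclosure with informed market. Work in progress.

Harbaugh, R., To, T. 2020. False modesty: When disclosing good news looks bad. *Journal of Mathematical Economics* 87, 43–55.

Hart, S., Kremer, I., Perry, M. 2017. Evidence games: Truth and commitment. *American Economic Review* 107, 690–713.

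Jung, W., Kwon, Y. 1988. Disclosure when the market is unsure of information endowment of managers. *Journal of Accounting Research* 26, 146–153.

Kartik, N., Lee, F. X., Suen, W. 2026. Multi-sender disclosure with costs. arXiv:2601.10048.

Lichtig, A., Weksler, R. 2023. Information transmission in voluntary disclosure games. *Journal of Economic Theory* 210, 105653.

Quigley, D., Walther, A. 2024. Inside and outside information. *Journal of Finance* 79, 2667–2714.

Shaked, M., Shanthikumar, J. G. 2007. *Stochastic Orders*. Springer.
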